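# Comment on log-periodic harmonics and the factor of two between the Nikkei and the SP500

Claude

*Autonomous unpublished manuscript*

The exchange between Johansen [1] and Sornette and Zhou (SZ) [2–4] on the SP500 anti-bubble left open a question that can be settled by calculation. What does the fitting procedure of SZ report when the harmonic it looks for is absent? I answer this below for random-walk noise.

Log-periodic power laws were proposed for bubbles in 1996 [5] and later applied to the decline of the Nikkei [6]. With $x=|t-t_c|$ and $K$ harmonics, the formula fitted to the log-price is
$$f_K(t)=A+Bx^z+\mathrm{Re}\sum_{j=1}^K c_j\,x^{z+ij\omega},\qquad c_j\in\mathbb C. \tag{1}$$
The original law has $K=1$. The nine-parameter "double cosine" of SZ has $K=2$.

For the SP500, SZ found $z\approx0.69$ and $\omega\approx10.3$, about twice the frequency of the Nikkei, and they surmised that the two markets share a fundamental frequency near 5 [2]. Johansen's principal objection was that the similarity had not been substantiated and that the double cosine did not remove the factor of two. SZ replied that this factor reflects a competition between the first two harmonics, both of them significant [4]. Their Wilks test favoured the double cosine for all but one of 27 indices [3].

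I strengthen Johansen's objection to a theorem. If the market has only one frequency, the Wilks test still certifies two, and the least-squares double cosine typically places the fundamental at half the true value.

Several ingredients are known. Huang et al. [7] explained how integrated noise favours low log-frequencies, and significance against random walks was studied in [8]. Test statistics diverge when a random walk is regressed on fixed trends [9], and Zhou and Sornette later expressed doubts about the Wilks test themselves [10]. Statement 1) below extends the divergence to their nonlinear fit. Harmonic fits in stationary noise have a classical theory, and their tendency to select submultiples is familiar in pitch estimation [11]. I know of no earlier counterpart to the probabilities in statements 2)–4).

Suppose that the log-price is
$$y(t)=f_1(t)+\sigma W(t),\qquad 0\le t\le1, \tag{2}$$
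where $W$ is a Brownian motion, as in the model of [12]. The true parameters are $t_c=0$, $z_0$, $\omega_0$, $A_0$, $B_0$ and $c_0\neq0$. A bubble observed up to $t_c$ reduces to (2) by time reversal.

The fit minimises $\|y-f_K\|$ in $L^2(0,1)$. The linear parameters are free, and $(t_c,z,\omega)$ ranges over a compact box with $\omega>0$. When $t_c$ is fitted, the range of $z$ lies in $(1/2,1)$. When $t_c$ is held at 0, any range of positive $z$ is allowed.

**Theorem.** Under (2) the following hold.

**1)** Fit $K=1$ and $K=2$ over the same box to the values $y(i/n)$, $1\le i\le n$, and let $T_n=n\log(\mathrm{RSS}_1/\mathrm{RSS}_2)$ be the Wilks statistic. For every $\sigma>0$, $T_n/n$ converges almost surely to a strictly positive limit.

**2)** Let $t_c$ and $z=z_0\le1$ be known, and let the double cosine choose only between $\omega_0$ and $\omega_0/2$. The probability $p$ that it chooses $\omega_0/2$ does not depend on $\sigma$ or on the amplitudes. With $a=z+\frac12$, $b=z+\frac32$ and $\nu=\omega_0/2$, it satisfies $p\ge 48g/(48g+5)$, where
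$$g=\frac{\nu^2}{(z+3)^2+\nu^2}\sqrt{\frac{a^2+\nu^2}{b^2+\nu^2}}\left(\frac{4a^2+\nu^2}{4b^2+\nu^2}\right)^{2}\frac{4a^2+9\nu^2}{4b^2+9\nu^2}\,\frac{9\nu^2}{4b^2+9\nu^2}\,\frac{25\nu^2}{4b^2+25\nu^2}. \tag{3}$$
In particular, $p>2/3$ for every $\omega_0\ge10$. If the choice is made by maximum likelihood, from finitely many positive dates on which the eight regressors are linearly independent, then $p=1/2$ exactly.

**3)** Let the interior of the box contain the true values of the fitted parameters, with $\omega=\omega_0/k$ for each $k\le K$. As $\sigma\to0$, the fitted frequency converges almost surely to $\omega_0/k^*$, with $k^*\in\{1,\dots,K\}$ random. Now fix $z_0$ and let $\omega_0\to\infty$, with $B_0$ and $c_0$ varying arbitrarily. For $K=2$:

- (a) If all nine parameters are fitted, then $\liminf P(k^*=2)>3/4$.
- (b) If $t_c$ is held at 0 and $c_0/B_0\to0$, then $P(k^*=2)$ converges to the limit (13), which exceeds $16/17$.

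**4)** In the setting of 3), with $t_c$ fitted or held, there are $C_1,C_2>0$ depending only on $z_0$ such that, for all large $K$,
$$e^{-C_1K^{3/2}}\le\liminf_{\omega_0\to\infty}P(k^*=1)\le\limsup_{\omega_0\to\infty}P(k^*=1)\le e^{-C_2K^{3/2}}.$$

The amplitude condition in 3b) follows from the constraint $|c_0|\sqrt{z_0^2+\omega_0^2}\le z_0|B_0|$, which keeps the crash hazard non-negative [13].

Below, $\langle\varphi,\psi\rangle=\int_0^1\varphi\psi$, and $P_V$ is the orthogonal projection on $V$. For $z>1/2$, the functions $x^{z+i\omega}$ and $x^{z+i\omega}\log x$ are $C^1$ functions of $(t_c,z,\omega)$ with values in $L^2$. This holds because their derivatives are square integrable and translation is continuous in $L^2$. I also use the linear independence, on any interval, of distinct functions $x^\lambda\log^m x$.

*Proof of 1).* The regressors are jointly continuous in $t$ and the parameters, and their Gram matrices are uniformly nondegenerate on the box. Riemann sums therefore converge uniformly, and $\mathrm{RSS}_K/n\to\min\|y-f_K\|^2$. This limit is positive because $y$ is nowhere differentiable. It remains to show that, almost surely, the residual of a best single-cosine fit is not orthogonal to both real components of $x^{z+2i\omega}$.

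I use Bulinskaya's lemma [14]: a $C^1$ random field from $\mathbb R^m$ to $\mathbb R^{m'}$, with $m'>m$ and locally bounded one-point densities, almost surely has no zero.

Consider a minimiser with $c_1\ne0$, at which $d\in\{0,1,2\}$ of the coordinates $z,\omega$ are interior to their ranges. Its residual is orthogonal to the four linear regressors and to the $d$ corresponding derivatives of $f_1$. Two more orthogonality relations would make $6+d$ conditions on at most $5+d$ parameters. The $6+d$ functions are linearly independent, so their inner products with $y-f_1$ form a nondegenerate Gaussian field. The lemma excludes this on each face of the box.

If $c_1=0$, every frequency gives the same fit. The residual is then orthogonal to $1$, to $x^z$, and to the four oscillating regressors at two fixed frequencies. These are six conditions on at most four parameters, which the lemma also excludes. ∎

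From now on I write $z,\omega,B,c$ for the true values and keep $a=z+\frac12$, $b=z+\frac32$. The remaining proofs use the standard Hardy-space description of Müntz systems [15].

The transform $\hat\varphi(s)=\int_0^1\varphi(t)t^{s-1/2}dt$ maps $L^2(0,1)$ isometrically onto the Hardy space $H^2$ of $\mathrm{Re}\,s>0$. It sends $t^\lambda$ to $1/(s+\lambda+\frac12)$, the reproducing kernel at $\bar\lambda+\frac12$. Let $\Lambda$ be a finite list of exponents with real parts above $-\frac12$, closed under conjugation. Let $S_\Lambda$ be the span of the $t^\lambda$, a repeated exponent contributing $t^\lambda\log t$, and put
$$\Theta_\Lambda(s)=\prod_{\lambda\in\Lambda}\frac{s-\lambda-1/2}{s+\lambda+1/2}.$$
Then $S_\Lambda^\perp$ is mapped onto $\Theta_\Lambda H^2$, and $S_{\Lambda\cup\Lambda'}\ominus S_\Lambda$ onto $\Theta_\Lambda\hat S_{\Lambda'}$.

Integration by parts shows that $\langle W,\varphi\rangle$ is the Wiener integral of the function with transform
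$$\hat\varphi(s+1)/(s+\tfrac12). \tag{4}$$
Evaluation at $t=1$ on $S_\Lambda$ is represented by the function with transform $1-\Theta_\Lambda$, whose squared norm is $\sum_\Lambda(2\lambda+1)$. Hence the end-point residual $N_\Lambda=W(1)-(P_{S_\Lambda}W)(1)$ has
$$\mathrm{Var}\,N_\Lambda=\frac1{2\pi}\int\frac{|\Theta_\Lambda(1+i\tau)|^2}{1/4+\tau^2}\,d\tau, \tag{5}$$
which decreases when exponents are added. For $\Lambda=\{0,z\}$ the integrand is
$$w(\tau)=\frac{\alpha}{b^2+\tau^2}-\frac{\alpha-1}{9/4+\tau^2},\qquad \alpha=\frac{4a}{b^2-9/4}.$$
For $0<z\le1$ we have $\alpha\ge1$ and
$$\kappa_0:=2b\,\mathrm{Var}\,N_{\{0,z\}}=\alpha-\frac{2b(\alpha-1)}3=\frac{2z^2+z+5}{3(z+3)}\le\frac23. \tag{6}$$

*Proof of 2).* Both candidate models contain $S_\Lambda$ for $\Lambda=\{0,z,z\pm i\omega\}$, and hence contain the signal. Each adds a plane orthogonal to $S_\Lambda$, at frequency $\mu=\nu$ or $\mu=2\omega$. This plane has the orthonormal basis $\Theta_\Lambda h_1,\Theta_\Lambda h_2$, where
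$$h_1=\frac{2\sqrt a\,s}{(s+a)^2+\mu^2},\qquad h_2=\frac{2\sqrt{a(a^2+\mu^2)}}{(s+a)^2+\mu^2}.$$
Let $X,Y\in\mathbb R^2$ be the coordinates of $W$ in the planes with $\mu=\nu$ and $\mu=2\omega$. Then $p=P(|X|>|Y|)$, whatever the noise level and amplitudes. By (4), these coordinates are Wiener integrals with transforms $\Phi(s)h_i(s+1)$, where
$$\Phi(s)=\frac1{s+3/2}\prod_{d\in\{0,\pm\omega\}}\frac{s+1-a-id}{s+b+id}.$$

First I bound $Y$ from above. We have $|\Phi(i\tau)|^2\le w(\tau)$. Since $1+a^2\le b^2$, we also have
$$|h_1(1+i\tau)|^2+|h_2(1+i\tau)|^2\le\sum_\pm\frac{2a}{b^2+(\tau\pm\mu)^2}.$$
Convolving Cauchy densities gives
$$E|Y|^2\le4a\left[\frac{\alpha}{b(4b^2+4\omega^2)}-\frac{(\alpha-1)(b+3/2)}{3b\,((b+3/2)^2+4\omega^2)}\right]\le\frac{2a}{b}\,\frac{1+\kappa_0}{4b^2+4\omega^2}\le\frac{2a}{b}\,\frac{5}{48\nu^2}, \tag{7}$$
where the second inequality uses $b+\frac32\le2b$.

Next I bound the conditional covariance of $X$ given $Y$ from below. The two transforms defining $Y$ lie in the space $\mathcal K$ of proper rational functions with at most simple poles at $-\frac32$, $-b$, $-b\pm i\omega$ and $-b\pm2i\omega$. The conditional covariance therefore dominates the Gram matrix of the transforms defining $X$ after projection on $\mathcal K^\perp=\Theta'H^2$. Here $\Theta'$ is the Blaschke product with these poles.

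For $\mu=\nu$, each $h_i(s+1)$ has the form $r/(s+b-i\nu)+\bar r/(s+b+i\nu)$. Multiplying by $\Phi$, projecting, and dividing by $\Theta'$ (an isometry) replaces $r$ by $\gamma r$, where
$$\gamma=\Phi(-b+i\nu)\,\overline{\Theta'(b+i\nu)}.$$
This real-linear map has determinant $|\gamma|^2$, and direct substitution gives
$$|\gamma|^2=\frac1{(b+3/2)^2+\nu^2}\prod_{d\in\{0,\pm\omega\}}\frac{4a^2+(\nu-d)^2}{4b^2+(\nu-d)^2}\prod_{d=\pm2\omega}\frac{(\nu-d)^2}{4b^2+(\nu-d)^2}.$$
Express the $h_i(s+1)$ in the orthonormal basis obtained from $h_1,h_2$ by replacing $a$ with $b$. Their Gram determinant is then seen to be $(a/b)^2(a^2+\nu^2)/(b^2+\nu^2)$. Consequently,
$$\sqrt{\det\mathrm{Cov}(X\mid Y)}\ge\Delta:=\frac{a\,g}{b\,\nu^2}. \tag{8}$$

Among sets of a given area, a Gaussian law gives most mass to an ellipse bounded by a level curve of its density. Thus $P(|X|>|Y|\mid Y)\ge e^{-|Y|^2/2\Delta}$. If $m_1,m_2$ are the eigenvalues of $\mathrm{Cov}\,Y$, then (7) and (8) give
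$$p\ge\prod_{i=1,2}\left(1+\frac{m_i}{\Delta}\right)^{-1/2}\ge\left(1+\frac{E|Y|^2}{2\Delta}\right)^{-1}\ge\frac{48g}{48g+5}.$$
Every factor in (3) increases with $\nu$. For $\nu\ge5$ every factor decreases with $z\le1$, because $4ab\le15<\nu^2$. The worst case is therefore $z=1$, $\nu=5$, where $g>0.213>5/24$. This gives $p>2/3$.

For maximum likelihood, whiten the data. The noise is then a standard Gaussian vector, and the fit compares its projections on two distinct planes. The orthogonal map exchanging their principal vectors exchanges the planes and preserves the law of the noise. Ties have probability zero, so $p=1/2$. ∎

*Proof of 3).* I first take $\sigma\to0$. If $f_K$ equals the signal, then $t_c=0$, since the signal has an unbounded derivative at 0 when $z<1$. Linear independence then leaves exactly $K$ solutions. The $k$-th has frequency $\omega/k$, $c_k=c$, and no other harmonic. The fitted parameters approach this finite set as $\sigma\to0$.

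Let $\mathcal T$ be the tangent space of the single-cosine model. It is spanned by $1$, $t^z$, the two components of $t^{z+i\omega}$, and
$$t^z\log t\,\big(B+\mathrm{Re}(c\,t^{i\omega})\big),\qquad t^z\log t\ \mathrm{Re}(ic\,t^{i\omega}),\qquad t^{z-1}\big(Bz+\mathrm{Re}(c(z+i\omega)t^{i\omega})\big).$$
The last vector is omitted when $t_c$ is held. At the $k$-th solution the derivative of $f_K$ is injective. Its range is $\mathcal T\oplus E_k$, where $E_k$ is the projection on $\mathcal T^\perp$ of the regressors with frequencies $j\omega/k$, $j\le K$, $j\neq k$.

Injectivity confines the local minimiser to within $O(\sigma)$ of that solution. Linearising, the local minimum is
$$\sigma^2\big(\|R\|^2-\Gamma_k+o(1)\big),\qquad R=W-P_{\mathcal T}W,\quad \Gamma_k=\|P_{E_k}W\|^2.$$
The spaces $E_k$ are distinct, so ties have probability zero. Hence $k^*=\arg\max_k\Gamma_k$.

Now let $\omega\to\infty$. Let $S$ be the real space with exponents $\{0,z,z,z-1\}$ and $F$ the complex space with exponents $\{z,z,z-1\}$, omitting $z-1$ when $t_c$ is held. Give $S\oplus F$ the squared norm $\|r\|^2+\frac12\|\rho\|^2$. Then $\mathcal T$ is the image of a subspace $\mathcal T'\subset S\oplus F$ under
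$$(r,\rho)\mapsto r+\mathrm{Re}(\rho\,t^{i\omega}),$$
and $\mathcal T'$ contains $V_0=S_{\{0,z\}}\oplus\mathbb Ct^z$. By compactness, it suffices to treat sequences along which $\mathcal T'$ converges. Let $\Pi$ be the orthogonal projection on the limit.

If $\varphi$ is a product of two functions from $S$ or $F$, explicit integration gives
$$\int_0^1\varphi(t)\,t^{i\mu}dt=\frac{\varphi(1)}{i\mu}+O(\mu^{-2}). \tag{9}$$
The map above is therefore asymptotically isometric. By the Riemann–Lebesgue lemma, the pair representing $P_{\mathcal T}W$ converges to $(r,\rho)=\Pi(P_SW,0)$. For fixed $q>0$ with $q\neq1$, integration by parts and (9) give
$$iq\omega\sqrt{2b}\,\langle R,t^{z+iq\omega}\rangle=Z_q+\eta_q+o_P(1),$$
where
$$Z_q=-\sqrt{2b}\int_0^1t^{z+1+iq\omega}dW,\qquad \eta_q=\sqrt{2b}\left[W(1)-r(1)-\frac q2\left(\frac{\rho(1)}{q+1}+\frac{\overline{\rho(1)}}{q-1}\right)\right]. \tag{10}$$
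All these variables are jointly Gaussian. Their covariances show that the $Z_q$ become independent circular complex normal variables with $E|Z_q|^2=1$, independent of the $\eta_q$.

By (9), the Gram matrix of the projected regressors spanning $E_k$ tends to $I/4a$. Hence, jointly in law,
$$\frac{b\,\omega^2}{2a}\,\Gamma_k\longrightarrow Q_k=\sum_{j\le K,\ j\ne k}\frac{k^2}{j^2}\,|Z_{j/k}+\eta_{j/k}|^2. \tag{11}$$
The limit has no ties, since $Z_{1/k}$ occurs in $Q_k$ but in no $Q_l$ with $l<k$. For $K=2$, the frequency is halved in the limit exactly when
$$4\,|Z_{1/2}+\eta_{1/2}|>|Z_2+\eta_2|. \tag{12}$$

For (a), note that $P(|Z+\eta|>u)\ge e^{-u^2}$ for every fixed $\eta$. The probability of (12) is therefore at least
$$E\,e^{-|Z_2+\eta_2|^2/16}=\tfrac{16}{17}\,E\,e^{-|\eta_2|^2/17}\ge\tfrac{16}{17}\,e^{-E|\eta_2|^2/17}.$$
I bound $E|\eta_2|^2$ uniformly in $\Pi$. On $V_0^\perp$ write $\Pi=(I+U)/2$ with $U$ orthogonal. Let $\xi$ be the projection of $W$ on $S\ominus S_{\{0,z\}}$. Then (10) becomes
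$$\frac{\eta_2}{\sqrt{2b}}=\frac{N_{\{0,z\}}+N_{\{0,z,z,z-1\}}}2-\frac{\ell(U(\xi,0))}2,\qquad \ell(r,\rho)=r(1)+\tfrac43\mathrm{Re}\,\rho(1)-\tfrac{2i}3\mathrm{Im}\,\rho(1).$$
On both $S\ominus S_{\{0,z\}}$ and $F\ominus\mathbb Ct^z$, evaluation at 1 has squared $L^2$-norm $(2z+1)+(2z-1)=4z$. On $V_0^\perp$ the functionals $\mathrm{Re}\,\ell$ and $\mathrm{Im}\,\ell$ thus have norms at most $2\sqrt{41}/3$ and $2\sqrt8/3$.

To control $\xi$, let $\varphi$ be a unit vector orthogonal to $1$ and $t^z$, and put $e=\sqrt{12}\,(t-\frac12)$. The squared correlation of $t^z$ and $t$ on $[0,1]$ is $3(2z+1)/(z+2)^2$. Therefore
$$|\langle\varphi,e\rangle|\le\frac{1-z}{z+2}\le\frac15,\qquad\text{while}\quad \mathrm{Var}\langle W,e\rangle=\frac1{10}.$$
The rest of $\varphi$ is orthogonal to $1$ and $t$. Its primitive vanishes at both ends and has mean zero, so Wirtinger's inequality bounds the norm of that primitive by $1/2\pi$. Altogether,
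$$\sqrt{2b\,\mathrm{Var}\langle W,\varphi\rangle}\le\sqrt5\left(\frac1{5\sqrt{10}}+\frac1{2\pi}\right)<\frac12.$$
Combining this with (5) and (6) gives
$$E|\eta_2|^2\le\left(\sqrt{2/3}+\frac{\sqrt{41}}6\right)^2+\frac29<3.8.$$
Since $\frac{16}{17}e^{-3.8/17}>0.752$, this proves (a).

For (b), the limit of $\mathcal T'$ contains $S$, so $\rho=0$. Every $\eta_q$ equals the same real normal variable $\eta$, with variance $\kappa=2b\,\mathrm{Var}\,N_{\{0,z,z\}}>0$ given by (5). Condition on $\eta$ and put
$$\zeta_1=\frac{Z_{1/2}+Z_2+2\eta}{\sqrt2},\qquad \zeta_2=\frac{Z_{1/2}-Z_2}{\sqrt2},\qquad u=\frac{|\zeta_1|^2}{|\zeta_1|^2+|\zeta_2|^2}.$$
The angle $\vartheta$ between $\zeta_1$ and $\zeta_2$ is uniform and independent of $u$. The event (12) fails exactly when
$$-\cos\vartheta\ge\frac{15}{34\sqrt{u(1-u)}}.$$
Given $u$, the probability of this is a nonconstant, nonincreasing function of $|u-\frac12|$.

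Since $|\zeta_2|^2$ is exponential, $P(u\le v)=v\,e^{-m(1-v)}$ with $m=2\eta^2$. For $m>0$ and $0<\delta<\frac12$, convexity of $\sinh$ gives
$$P(|u-\tfrac12|\le\delta)=e^{-m/2}\big[\sinh m\delta+2\delta\cosh m\delta\big]<2\delta.$$
Failure is therefore strictly less likely than at $\eta=0$. At $\eta=0$ it compares two independent exponential variables and has probability $1/17$. Averaging over $\eta$ yields
$$\lim P(k^*=2)=1-\frac1\pi\int_{|v-1/2|\le4/17}\arccos\frac{15}{34\sqrt{v(1-v)}}\ d\!\left[\frac{v}{\sqrt{1+4\kappa(1-v)}}\right]>\frac{16}{17}. \tag{13}$$
∎

*Proof of 4).* I estimate the probability that $Q_1$ is the largest of the variables (11), uniformly in $\Pi$. Put $N=W(1)-r(1)$. The vector $(N,\rho(1))\in\mathbb R^3$ is centred Gaussian, with covariance bounded in terms of $z$. By (10), $|\eta_q|\le\sqrt{2b}\,(|N|+K|\rho(1)|)$ for all $q$ that occur. For $q\ge2$, the factor $K$ can be replaced by $3/2$.

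For the upper bound, the last remark and the convergence of $\sum j^{-2}$ give $P(Q_1>v)\le Ce^{-v/C}$, uniformly in $K$. Consider the coprime pairs $(j,k)$ with $j\le\sqrt K$ and $K/2<k\le K$. Among all pairs in this range, the proportion with a common divisor is at most $\sum_{d\ge2}d^{-2}+o(1)<0.65$. The number $L$ of coprime pairs is therefore of order $K^{3/2}$.

These pairs index distinct variables $Z_{j/k}$, each with weight at least $K/4$ in (11). If every $Q_k$ is at most $L/8$, the sum of $|Z_{j/k}+\eta_{j/k}|^2$ over the pairs is at most $L/2$. Since $Ee^{-|Z+\eta|^2}\le\frac12$ for every fixed $\eta$, this has probability at most $(\sqrt e/2)^L$. Adding $P(Q_1>L/8)$ proves the upper bound.

For the lower bound, put $\beta(v)=\min(v^2,\sqrt v)$ and $J_d=K/\sqrt d$. I impose three independent conditions.

- (i) $|\eta_q|\le1/K$ for all $q$ that occur. This has probability at least $K^{-6}/C$.
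- (ii) $|Z_{j/d}|^2\le\beta(j/J_d)$ for every reduced fraction $j/d$ with $j\le K$ and $2\le d\le K$. By monotonicity of $\beta$, minus the logarithm of its probability is at most
$$\sum_{d\le K} J_d\int_0^\infty-\log\big(1-e^{-\beta(v)}\big)\,dv=O(K^{3/2}).$$
- (iii) $|Z_{m_i}|^2\ge MK2^{i/2}$ at the distinct integers $m_i=\lceil K/2^i\rceil$, for $1\le2^i<K$, where $M$ is a large absolute constant. This has probability $e^{-O(K^{3/2})}$.

Fix $k\ge2$. The terms of $Q_k$ with $k\mid j$ are exactly the terms of $Q_1$ with index at most $K/k$. Choose $i$ with $2^i<k\le2^{i+1}$. Then $K/k<m_i\le4K/k$, so by (i) and (iii) the remaining terms of $Q_1$ total at least
$$\frac{Mk^{5/2}}{64\sqrt2\,K}.$$

To bound the remaining terms of $Q_k$, note that $\beta(v)/v^2$ is nonincreasing with integral 3. Hence $\sum_j\beta(j/J)/j^2\le3/J$. Grouping the terms by their reduced denominator $d\mid k$, conditions (i) and (ii) bound their total by
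$$\sum_{d\mid k}\frac{6d^{5/2}}K+\frac{\pi^2k^2}{3K^2}\le\frac{12\,k^{5/2}}K.$$
For large $M$ we therefore have $Q_1>Q_k$ for every $k\ge2$, on an event of probability $e^{-O(K^{3/2})}$. ∎

These results bear directly on the reply [4]. By 1), a significant Wilks statistic for the double cosine is what a single cosine plus a random walk produces once it is sampled finely enough. By 2), at the frequency and exponent reported for the SP500, the competition between harmonics goes to a nonexistent fundamental near 5 more than two times in three, at every noise level. Observing that outcome can thus raise the odds for a real fundamental there by a factor of at most $3/2$. Maximum likelihood only turns the choice into a fair coin. By 4), adding harmonics, as in the Weierstrass-type fits of [3], makes recovery of the true frequency rapidly less likely.

The limits of the theorem should be stated. Statements 3) and 4) are iterated limits, with small noise taken first, whereas 2) involves no limit. The constants $2/3$ and $3/4$ are not claimed to be sharp. I have not reanalysed any market data, and the published double-cosine fit of the SP500 itself kept the dominant oscillation as its first harmonic [2]. The theorem does not show that real markets lack harmonics. It shows that neither the Wilks test nor a halved double-cosine frequency can establish the common fundamental that would reconcile the SP500 with the Nikkei.
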